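\documentclass[11pt,english]{amsart}
\usepackage[T1]{fontenc}
\usepackage[a4paper]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{example}[thm]{Example}
\newtheorem{assumptions}[thm]{Assumptions}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\Ind}{\mathbf{1}}

\title[Stable chaos in integrate-and-fire networks]{Stable chaos in networks of noisy integrate-and-fire neurons with dendritic component}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We consider $N$ noisy integrate-and-fire neurons that interact through their threshold hitting times, with an axonal delay and a saturating dendritic filter, and we run the network twice with the same noise. For every matrix of weights the dynamics is linearly stable, and the spike times of the two trials converge to each other exponentially fast. Nevertheless, for balanced weights of size $g/\sqrt K$ the trials disagree macroscopically for a time exponential in $N$ once $g\sqrt K$ exceeds a constant. Below another constant they agree after a time of order $\log N$. For dense networks we determine the size of the perturbations that trigger the long transient. This proves, for networks driven by white noise, the phenomena known from simulations as stable chaos and flux tubes.

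\vspace{5pt}
\noindent{\sc Keywords:} noisy integrate-and-fire model; hitting times; stable chaos; spike-time reliability; synchronization by noise; balanced networks; dendritic structure.
\end{abstract}

\section{Introduction}

Networks of noisy integrate-and-fire neurons are a basic example of particle systems that interact through hitting times. Most of their mathematical theory concerns the mean-field limit. It was studied for instantaneous interactions in \cite{DIRT,DIRT2}. Inglis and Talay \cite{IT} introduced a dendritic transmission mechanism and non-constant weights, and proved convergence to a McKean--Vlasov equation when the sum of the squared weights received by a neuron tends to zero. See \cite{JZ,HPRS} for later developments. Such limits describe how often the neurons spike. They leave open a question on which the relevance of this description depends: does the input to a network determine the times of its individual spikes?

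Experiments point in both directions. An isolated cortical neuron reproduces its spike times when a fluctuating current is replayed \cite{MS}, whereas in the intact cortex one extra spike causes many others \cite{London}. Models with $K$ synapses per neuron and balanced weights of order $K^{-1/2}$ are equally puzzling. Networks of binary units are chaotic \cite{vVS}. Inhibitory networks of leaky integrate-and-fire neurons have negative Lyapunov exponents, yet in simulations they remain unpredictable for a time that grows exponentially with their size $N$ \cite{ZLPT,JMT}. This combination is called \emph{stable chaos} \cite{PLOK,PT}. Monteforte and Wolf \cite{MW} found numerically that each trajectory is surrounded by a \emph{flux tube}, of Euclidean radius proportional to $(KN)^{-1/2}$. Perturbations inside the tube die out, and those outside it decorrelate the whole network.

The stable half of this picture has been analyzed for noiseless inhibitory networks in \cite{JMT}. Lyapunov exponents of single noisy neurons and of feedforward networks are studied in \cite{DCLX}, and the reliability of recurrent networks under frozen white noise has been explored numerically in \cite{LLS}. There is a statistical theory of the tube radius in \cite{PW}. We know of no proof of the exponential length of the transients, or of the law of the tube radius, in a network of spiking neurons.

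The purpose of this article is to prove these phenomena for a network of the type introduced in \cite{IT}, driven by frozen white noise. Every such network is linearly stable and eventually forgets its initial condition (Theorem \ref{thm:reliable}). It does so in time $O(\log N)$ if the absolute weights have small sums (Theorem \ref{thm:fast}). For balanced weights, which lie outside the regime of \cite{IT}, it needs a time $e^{\Theta(N)}$, however small their overall gain is, provided the number of synapses is large enough (Theorem \ref{thm:slow}). In dense networks the tube radius has exactly the order predicted in \cite{MW} (Theorem \ref{thm:tube}). The weights are deterministic throughout.

Section \ref{sec:main} contains the model and the results. Section \ref{sec:one} compares two trials of a single neuron. The stability statements are proved in Section \ref{sec:stable} and the instability statements in Section \ref{sec:unstable}. Section \ref{sec:concl} discusses what remains open, and the Appendix collects hitting time bounds and standard inequalities.

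\vspace{0.4cm}
\noindent\textit{General notation:} We write $\|\cdot\|$ for the Euclidean norm of a vector and for the corresponding operator norm. The letters $c,C$ denote positive constants that may change from line to line. They depend only on the data in Assumptions \ref{ass} and on the parameter $\Lambda$ introduced below, unless a subscript indicates otherwise. In particular they do not depend on $N$ or on time. The filtration of the driving Brownian motions is $(\F_t)_{t\ge0}$.

\section{Main results}\label{sec:main}

For a real $N\times N$ matrix $J$, consider the system
\begin{equation}\label{system}
\begin{cases}
U^i_t=U^i_0+\int_0^t\big(\phi(h^i_s)-U^i_s\big)ds+\sigma W^i_t-M^i_t,\\[2pt]
h^i_t=\sum_{j=1}^NJ_{ij}\xi^j_t,\qquad \xi^j_t=\int_{[0,t]}G(t-s)\,dM^j_s,\\[2pt]
M^i_t=\sum_{k\ge1}\Ind_{[0,t]}(\tau^i_k),\qquad \tau^i_k=\inf\{t>\tau^i_{k-1}:U^i_{t-}\ge1\},\quad\tau_0^i=0,
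\end{cases}
\end{equation}
where $W^1,\dots,W^N$ are independent Brownian motions. Neuron $i$ spikes when its potential $U^i$ reaches $1$, and is then reset to $0$. The kernel $G$ carries a spike along the axon and the dendrite. The function $\phi$ includes the constant external current and the saturation of the dendritic input.

\begin{assumptions}\label{ass}
We suppose that $\sigma>0$ and that
\begin{itemize}
\item $\phi\in\mathcal C^2(\R)$ is bounded, and $\phi'$ is positive and bounded;
\item $G\in\mathcal C^2(\R)$ vanishes on $(-\infty,d]$ for some delay $d>0$, and $G'>0$ on $(d,d+5\eta]$ for some $0<\eta\le\min(1,d/5)$;
\item $|G|+|G'|+|G''|=O(e^{-\gamma t})$ for some $\gamma\in(0,1]$;
\item all initial conditions are deterministic and lie in $[-R,1-1/R]^N$ for some $R>1$.
\end{itemize}
\end{assumptions}

The delay makes the system well posed. The inputs on $[t,t+d]$ are $\F_t$-measurable, so one solves for each neuron separately on successive intervals of length $d$. For the same reason, given $\F_t$, the neurons evolve independently during $[t,t+d]$.

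\begin{rem}[Comparison with previous models]
With an affine $\phi$, $d=0$ and nonnegative normalized weights, \eqref{system} is the system of \cite{IT} with linear leak and constant noise. The kernel derived there from the cable equation, shifted by $d$, satisfies Assumptions \ref{ass} if the density of synapses is bounded, nonnegative, nontrivial and zero near the soma. The saturation gives us bounds on the drift that are uniform in $J$.
\end{rem}

A \emph{trial} is a solution of \eqref{system}. We compare two trials $U$ and $\tilde U$ that have the \emph{same} Brownian motions and different initial conditions. A spike of neuron $i$ in one trial is \emph{unmatched} if, in the other trial, neuron $i$ has no spike at distance less than $\eta$. Let $\T$ be the supremum of the times of the unmatched spikes, with $\T=0$ if there are none. Set
\[
\kappa:=1+\max_j\sum_i|J_{ij}|,\qquad m:=\sum_i|U^i_0-\tilde U^i_0|.
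\]

The first result says that no choice of weights makes the network chaotic in the usual sense.

\begin{thm}\label{thm:reliable}
Let $N$ and $J$ be arbitrary.
\begin{itemize}
\item[(i)] Almost surely $\T<\infty$, and there are integers $k_i$ such that, for every $a<\gamma$,
\[
|\tau^i_{k+k_i}-\tilde\tau^i_k|=O\big(e^{-2a\tilde\tau^i_k}\big),\qquad \int_t^{t+1}|U^i_s-\tilde U^i_s|ds=O(e^{-at}).
\]
\item[(ii)] If $\tilde U_0=U_0+\varepsilon v$, then $(\tilde U_t-U_t)/\varepsilon\to e^{-t}v$ in probability as $\varepsilon\downarrow0$, for each $t>0$.
\item[(iii)] $\PP(\T>0)\le C\kappa m$.
\end{itemize}
\end{thm}

By (ii), the linearized dynamics does not see the coupling, and in this sense all $N$ Lyapunov exponents equal $-1$. The time $\T$, on the other hand, depends drastically on $J$.

\begin{thm}\label{thm:fast}
There is $\kappa_0>0$ such that, if $\max_j\sum_i|J_{ij}|\le\kappa_0$, then $\PP(\T>t)\le CNe^{-ct}$ for all $t\geq0$.
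\end{thm}

Let $\Lambda\ge1$ and $g\in(0,1]$. We call $J$ \emph{$(g,\Lambda)$-balanced} if $\|J\|\le\Lambda g$ and if, for every set $\mathcal S$ of at least $N/4$ neurons,
\begin{equation}\label{expand}
\sum_{j\in\mathcal S}J_{ij}^2\ge g^2/\Lambda\quad\text{for at least $N/2$ indices $i$.}
\end{equation}
The norm bound expresses the cancellation between excitation and inhibition. Condition \eqref{expand} prevents the network from splitting into small independent pieces. Our main result is the following.

\begin{thm}\label{thm:slow}
Let $J$ be $(g,\Lambda)$-balanced.
\begin{itemize}
\item[(i)] Suppose that $\max_{i,j}|J_{ij}|\le cg^2$, and that $|U^i_0-\tilde U^i_0|\ge1/R$ for at least $N/4$ neurons. Then, with probability at least $1-Ce^{-cg^2N}$, every interval of length $4d$ in $[0,e^{cg^2N}]$ contains at least $cg^2N$ unmatched spikes.
\item[(ii)] For all initial conditions, $\PP(\T\le e^{CN})\ge1-C/N$.
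\end{itemize}
\end{thm}

Thus, for fixed $g$, the quantity $\log\T$ is of exact order $N$. In a dense network an extremely small perturbation is enough to start this transient. We call $J$ \emph{dense} if
\[
\|J\|\le\Lambda,\qquad |J_{ij}|\le\Lambda/\sqrt N\ \text{ for all $i,j$},\qquad |J_{ij}|\ge1/(\Lambda\sqrt N)\ \text{ for $i\ne j$}.
\]

\begin{thm}\label{thm:tube}
Let $J$ be dense and $N\ge C$. Let $\mathcal D$ be the event that every interval of length $4d$ in $[C\log\log N,\,e^{cN}]$ contains at least $cN$ unmatched spikes. Put
\[
\omega:=\sum_i\min\big(1,\sqrt N\,|U^i_0-\tilde U^i_0|\big).
\]
Then
\[
c\min(1,\omega)-Ce^{-cN}\le\PP(\mathcal D)\le\PP(\T>0)\le C\omega,\qquad \PP(\mathcal D)\ge1-C\omega^{-1/16}.
\]
\end{thm}

\begin{rem}[The radius of a flux tube]
Suppose each column of $J$ has at most $K$ nonzero entries, of size $O(K^{-1/2})$. By Theorem \ref{thm:reliable}(iii), a perturbation of Euclidean norm $\varepsilon$ creates an unmatched spike with probability $O(\varepsilon\sqrt{KN})$. Theorem \ref{thm:tube} shows that this is sharp for $K=N$ and evenly spread perturbations. In that case the transition occurs when each potential is moved by about $N^{-3/2}$. Both the linear dependence on $\varepsilon$ and the scale $(KN)^{-1/2}$ agree with the simulations of \cite{MW}.
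\end{rem}

\begin{example}\label{ex}
Any fixed nonzero multiple of a normalized Hadamard matrix is dense for a suitable $\Lambda$. With high probability, so is a matrix of independent symmetric signs divided by $\sqrt N$.

For a sparse example, let $A$ be the adjacency matrix of a $K$-regular graph, $288\le K\le N/2$, whose nontrivial eigenvalues are at most $3\sqrt K$ in modulus. Put
\begin{equation}\label{sparse}
J_{ij}=\frac{g}{\sqrt K}\Big(A_{ij}-\frac KN\Big),
\end{equation}
which describes sparse excitation balanced by global inhibition. The spectral bound shows that at most $144N/K$ vertices have fewer than $K/8$ neighbors in a given set of size at least $N/4$. Hence $J$ is $(g,32)$-balanced. Its entries are at most $g/\sqrt K$ in modulus, and its absolute column sums are at most $2g\sqrt K$.
\end{example}

\begin{cor}
For the weights \eqref{sparse} and initial conditions as in Theorem \ref{thm:slow}(i), the following holds with probability tending to one as $N\to\infty$ with $g$ fixed. If $g\sqrt K\le c$, then $\T\le C\log N$. If $g\sqrt K\ge C$, then $e^{cg^2N}\le\T\le e^{CN}$.
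\end{cor}

The results come from one property of Brownian hitting times. If one trial spikes while the other is at distance $\delta$ from the threshold, the second spike is delayed by more than $\theta$ with probability of order $\delta/\sqrt\theta$. The typical delay is $\delta^2$, which is invisible to the linearization. But with probability of order $\delta$ the delay is of order one. When a fraction $\delta$ of the neurons is affected in this way, their targets receive a perturbation of size $g\sqrt\delta$, and the map $\delta\mapsto g\sqrt\delta$ has a stable fixed point of order $g^2$.

This square root appears in the mean-field calculation of \cite{vVS} for binary units, and the counting of affected spikes is used heuristically in \cite{London,PW}. Our task is to prove it for a fixed matrix, with an exponentially small probability of failure at each step. The proof of Theorem \ref{thm:reliable}(i) follows the usual scheme for synchronization by noise, namely local stability combined with irreducibility \cite{FGS}. The continuous variable $U+M$ is taken from \cite{DIRT2,IT}.

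\section{Two trials of one neuron}\label{sec:one}

In this section we fix a neuron and drop its index. We write $\Delta U=U-\tilde U$, and similarly $\Delta M,\Delta\xi,\Delta h$, and $\Delta\phi_t=\phi(h_t)-\phi(\tilde h_t)$. Let $B:=1+\sup|\phi|$ and $d_0:=d/2$. The letter $S$ denotes a finite stopping time.

\subsection{Silencing and memory}
Put $X^S_t:=\sigma\int_S^te^{-(t-u)}dW_u$. Resets only lower the potential, so
\begin{equation}\label{dom}
U_t\le U_{t-}\le e^{-(t-S)}U_S+B(1-e^{-(t-S)})+X^S_t,\qquad t>S.
\end{equation}
Define the \emph{silencing event}
\[
F_S:=\big\{X^S_t+B(1-e^{-(t-S)})<1\text{ on }[S,S+d_0],\quad X^S_{S+d_0}\le-B\big\}.
\]
It is independent of $\F_S$ and has a fixed probability $p_0>0$. By \eqref{dom}, on $F_S$ both trials are negative at time $S+d_0$, and a trial that is nonpositive at time $S$ does not spike in $(S,S+d_0]$.

We restart the spike counts at $S$ by setting
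\[
\Delta^SM_t:=\Delta M_t-\Delta M_S,\qquad \Delta^SZ_t:=\Delta U_t+\Delta^SM_t.
\]
The noise and the jumps cancel in $\Delta^SZ$, and \eqref{system} gives
\begin{equation}\label{Z}
\Delta^SZ_t=e^{-(t-S)}\Delta U_S+\int_S^te^{-(t-u)}\big(\Delta^SM_u+\Delta\phi_u\big)du.
\end{equation}

\begin{lem}\label{lem:gap}
We have $|\Delta U_t|\le C$ and $|\Delta M_t-\Delta M_u|\le C(1+|t-u|)$. Moreover, for $t\ge S$,
\begin{equation}\label{memory}
\Delta\xi_t=p^S_t+\int_S^tG'(t-u)\Delta^SM_u\,du,\qquad p^S_t:=\int_{[0,S]}G(t-u)\,d\Delta M_u,
\end{equation}
and $|p^S_t|+|\dot p^S_t|\le Ce^{-\gamma(t-S)}$.
\end{lem}

\begin{proof}
Between spikes, $\frac{d}{dt}\Delta U=-\Delta U+\Delta\phi$, with $|\Delta\phi|\le2B$. If only the first trial spikes, $\Delta U$ is positive just before the spike and then decreases by $1$. The other case is symmetric, and simultaneous spikes leave $\Delta U=0$. Hence $|\Delta U|\le\max(R+1,2B)$. The bound on $\Delta M$ follows from \eqref{system}. Integration by parts gives \eqref{memory}, together with
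$p^S_t=\int_{-\infty}^SG'(t-u)(\Delta M_u-\Delta M_S)du$, where $\Delta M_u=0$ for $u<0$. The last bound follows.
\end{proof}

\subsection{Delays between spikes}
Consider the $k$th spikes after $S$ in the two trials. They exist, because between spikes the potential dominates a recurrent Ornstein--Uhlenbeck process. Let $\varsigma_k$ be the earlier of the two times and $\theta_k$ their distance. Then
\begin{equation}\label{sumk}
|\Delta^SM_t|=\sum_k\Ind_{[\varsigma_k,\varsigma_k+\theta_k)}(t).
\end{equation}
For $a\in[0,1)$ and a stopping time $\zeta\ge S$, put
\[
Q:=|\Delta U_S|+\int_S^\zeta e^{a(t-S)}\big(|\Delta^SM_t|+|\Delta\phi_t|\big)dt.
\]

\begin{lem}[Key lemma]\label{lem:key}
\hfill
\begin{itemize}
\item[(a)] For $u\in(0,1]$, $\ \PP(\theta_k>u\,|\,\F_{\varsigma_k})\le C|\Delta^SZ_{\varsigma_k}|/\sqrt u$.
\item[(b)] $\displaystyle\E\Big[\sum_{k:\,\varsigma_k\le\zeta}e^{a(\varsigma_k-S)}|\Delta^SZ_{\varsigma_k}|\,\Big|\,\F_S\Big]\le\frac{C}{1-a}\E[Q\,|\,\F_S]$.
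\item[(c)] Suppose $I:=\int_S^\zeta e^{2a(t-S)}|\Delta^SM_t|dt\le\ell\le1$ almost surely, with $\ell$ measurable with respect to $\F_S$. Then $\displaystyle\E[I\,|\,\F_S]\le\frac{C\sqrt\ell}{1-a}\E[Q\,|\,\F_S]$.
\end{itemize}
\end{lem}

\begin{proof}
(a) In each trial the process $U_t+M_t-M_S$ is continuous, and the $k$th spike after $S$ is its first passage at level $k$. Its drift is at least $-B$, since $U<1$. At time $\varsigma_k$ the lagging trial is at distance $|\Delta^SZ_{\varsigma_k}|$ from this level. Apply \eqref{BL}.

(b) Choose $\psi\in\mathcal C^2(\R)$ with values in $[0,1]$, equal to $0$ on $(-\infty,0]$, with $\psi(1)=1$. By It\^o's formula,
\[
dM_t=\beta_t\,dt+\sigma\psi'(U_t)dW_t-d\psi(U_t),\qquad|\beta_t|\le C.
\]
The process $f_t:=e^{a(t-S)}|\Delta^SZ_t|$ is nonnegative, adapted, absolutely continuous and bounded on bounded intervals. If $\zeta-S$ is bounded, integration by parts gives
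\[
\E\Big[\int_{(S,\zeta]}f\,dM\,\Big|\,\F_S\Big]\le f_S+C\,\E\Big[\int_S^\zeta(f+|f'|)dt\,\Big|\,\F_S\Big].
\]
By \eqref{Z}, $\int_S^\zeta f\le Q/(1-a)$ and $\int_S^\zeta|f'|\le2\int_S^\zeta f+Q$. The same holds with $\tilde M$, and every $\varsigma_k$ is a jump time of $M+\tilde M$. Monotone convergence removes the restriction on $\zeta$.

(c) By \eqref{sumk}, $I\le\sum_{k:\varsigma_k\le\zeta}\min(\ell,I_k)$, where $I_k=\int_{\varsigma_k}^{\varsigma_k+\theta_k}e^{2a(t-S)}dt$. For $y\le1$, the inequality $I_k>y$ implies $\theta_k>ye^{-2-2a(\varsigma_k-S)}$. Integrating (a) over $y\in(0,\ell)$,
\[
\E[\min(\ell,I_k)\,|\,\F_{\varsigma_k}]\le C\sqrt\ell\,e^{a(\varsigma_k-S)}|\Delta^SZ_{\varsigma_k}|.
\]
Now use (b).
\end{proof}

\section{Proofs of Theorems \ref{thm:reliable}, \ref{thm:fast} and \ref{thm:slow}(ii): Stability}\label{sec:stable}

\subsection{Local stability}
For $a\in[0,\gamma)$ and a finite stopping time $S$, define
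\[
\mathcal A^a_S:=\sum_i\int_S^\infty e^{2a(t-S)}|\Delta^SM^i_t|dt,\qquad
m^a_S:=\sum_i|\Delta U^i_S|+\kappa\sum_j\int_S^\infty e^{a(t-S)}|p^{S,j}_t|dt.
\]
Note that $m^a_S$ is $\F_S$-measurable and that $m^a_0=m$.

\begin{prop}\label{prop:local}
For $0<\ell\le c_a\kappa^{-2}$ we have $\PP(\mathcal A^a_S\ge\ell\,|\,\F_S)\le C_am^a_S/\sqrt\ell$. In particular,
\begin{equation}\label{local}
\PP(\T>S\,|\,\F_S)\le C\kappa\, m^0_S.
\end{equation}
\end{prop}

\begin{proof}
Let $\zeta\le\infty$ be the time at which the integral defining $\mathcal A^a_S$ reaches $\ell$, and let $\mathcal I=\min(\mathcal A^a_S,\ell)$ be its value at $\zeta$. Since $|\Delta\phi^i|\le C\sum_j|J_{ij}||\Delta\xi^j|$, formula \eqref{memory} and Fubini's theorem give
\begin{equation}\label{input}
\sum_i\int_S^\zeta e^{a(t-S)}|\Delta\phi^i_t|dt\le C_a\big(m^a_S+\kappa\mathcal I\big).
\end{equation}
Summing Lemma \ref{lem:key}(c) over the neurons, we obtain
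\[
\E[\mathcal I\,|\,\F_S]\le C_a\sqrt\ell\,\big(m^a_S+\kappa\E[\mathcal I\,|\,\F_S]\big).
\]
If $C_a\kappa\sqrt\ell\le1/2$, the last term can be absorbed, and Markov's inequality gives the first claim. For \eqref{local}, take $a=0$ and $\ell=c\kappa^{-2}\le\eta$. By \eqref{sumk}, $\mathcal A^0_S$ is the sum of all the delays $\theta^i_k$. If it is less than $\ell$, every spike after $S$ is matched.
\end{proof}

\subsection{Proof of Theorem \ref{thm:reliable}}
Part (iii) is \eqref{local} with $S=0$.

For (ii), take $S=0$, $a=0$ and $\ell=\varepsilon^{3/2}$. With probability tending to one, $\mathcal A^0_0<\ell$. On this event \eqref{Z} and \eqref{input} give $\Delta^0Z^i_t=e^{-t}\Delta U^i_0+O(\varepsilon^{3/2})$. Also on this event, $\Delta M^i_t\ne0$ requires a spike of neuron $i$ in $(t-\ell,t]$ in one of the trials. By Lemma \ref{lem:near} the probability of such a spike tends to zero.

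For (i), fix $a\in(0,\gamma)$. Let $\mathcal G$ be the event that $\mathcal A^a_S<\infty$ for some $S\in d_0\mathbb N$. Start from any $t\in d_0\mathbb N$. With conditional probability $p_0^{N(n+1)}$, the silencing event occurs for every neuron in each of the next $n+1$ intervals of length $d_0$. Then there is no spike at all in $(S-nd_0,S]$, where $S=t+(n+1)d_0$. Lemma \ref{lem:gap} and \eqref{Z}, applied at time $S-nd_0$, give
\[
m^a_S\le C_{a,J}(1+n)e^{-\gamma nd_0}.
\]
For $n$ large enough, Proposition \ref{prop:local} yields $\PP(\mathcal G\,|\,\F_t)\ge\frac12p_0^{N(n+1)}$ for all $t$. By L\'evy's zero--one law, $\PP(\mathcal G)=1$.

On $\mathcal G$, formula \eqref{sumk} shows that $e^{2a\varsigma^i_k}\theta^i_k$ is bounded. This is the first estimate, with $k_i=\Delta M^i_S$, and it implies $\T<\infty$. The integer $k_i$ is the limit of $\int_t^{t+1}\Delta M^i_sds$, so it does not depend on $a$. Next, \eqref{memory} gives $\int_S^\infty e^{at}|\Delta\phi^i_t|dt<\infty$, so that $\Delta^SZ^i_t=O(e^{-at})$ by \eqref{Z}. The second estimate follows from $\Delta U=\Delta^SZ-\Delta^SM$. \qed

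\subsection{Proof of Theorem \ref{thm:fast}}
We split the life of each neuron into waiting periods, which end when it has been silenced, and periods during which all its delays are short. The parameters $\ell\in(0,\eta)$, $n\in\mathbb N$ and $a\in(0,\gamma/2]$ will be chosen in this order.

\vspace{0.2cm}
\noindent\textit{Step 1: One neuron.} Put $S_0=0$. If $S_k<\infty$, divide $[S_k,\infty)$ into blocks of $n+1$ intervals of length $d_0$. Let $S_k'$ be the end of the first block in which the silencing event occurs in every interval. Then $S'_k-S_k$ is a multiple of a geometric variable, independent of $\F_{S_k}$. By \eqref{Z} and Lemma \ref{lem:gap},
\begin{equation}\label{aftersil}
e^{aS_k'}|\Delta U_{S_k'}|\le Ce^{-nd_0}e^{aS_k'}+\int_{S_k}^{S_k'}e^{at}|\Delta\phi_t|dt.
\end{equation}
Restart the counts at $S_k'$, and let $S_{k+1}:=\inf\{\varsigma_l+\ell:\ \theta_l>\ell\}$. This is a stopping time, possibly infinite.

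Fix a horizon $t_*<\infty$. Put $x_k:=\E[e^{aS_k};S_k\le t_*]$ and
\[
I_k:=\int_{S_k'\wedge t_*}^{S_{k+1}\wedge t_*}e^{at}|\Delta^{S_k'}M_t|dt.
\]
With sums over the $l$ such that $\varsigma_l\le S_{k+1}\wedge t_*$, we have
\[
I_k\le C\sum_le^{a\varsigma_l}\min(\theta_l,\ell),\qquad e^{aS_{k+1}}\Ind_{S_{k+1}\le t_*}\le C\sum_le^{a\varsigma_l}\Ind_{\theta_l>\ell}.
\]
By Lemma \ref{lem:key}(a) and (b), $\E I_k\le C\sqrt\ell\,(q_k+\E I_k)$ and $x_{k+1}\le C\ell^{-1/2}(q_k+\E I_k)$, where
\[
q_k:=\E\Big[e^{aS_k'}|\Delta U_{S_k'}|+\int_{S_k'}^{S_{k+1}\wedge t_*}e^{at}|\Delta\phi_t|dt\,;\ S_k'\le t_*\Big].
\]
Fix $\ell$ so small that $\E I_k$ can be absorbed. Then $x_{k+1}+\E I_k\le Cq_k$, with $C$ independent of $n$ and $a$. Choose $n$ large, and then $a$ so small that $\E e^{a(S_k'-S_k)}\le2$. By \eqref{aftersil},
\[
x_{k+1}+\E I_k\le\tfrac12x_k+C\,\E\int_{S_k\wedge t_*}^{S_{k+1}\wedge t_*}e^{at}|\Delta\phi_t|dt.
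\]
Only finitely many $x_k$ are nonzero, and summation gives
\begin{equation}\label{renew}
\sum_k(x_k+\E I_k)\le C+C\,\E\int_0^{t_*}e^{at}|\Delta\phi_t|dt.
\end{equation}

\noindent\textit{Step 2: The network.} Lemma \ref{lem:gap} gives $|\Delta\xi|\le C$ on $[S_k,S_k']$. On $[S_k',S_{k+1}]$ we use \eqref{memory} with $S=S_k'$. Together these give
\[
\E\int_0^{t_*}e^{at}|\Delta\xi_t|dt\le C\sum_k(x_k+\E I_k).
\]
Now sum \eqref{renew} over the neurons and use $\sum_i|\Delta\phi^i|\le C\kappa_0\sum_j|\Delta\xi^j|$. If $\kappa_0$ is small, we get $\sum_{i,k}x^i_k\le CN$, uniformly in $t_*$. Hence each neuron has a last waiting period, after which all its spikes are matched. Therefore
\[
\PP(\T>t)\le e^{-at}\sum_{i,k}\E\big[e^{a(S^i_k)'};S^i_k<\infty\big]\le CNe^{-at}.\qquad\qed
\]

\subsection{Proof of Theorem \ref{thm:slow}(ii)}
We only use $\|J\|\le\Lambda$, which implies $\kappa\le C\sqrt N$, and we may assume $N\geq2$. Silencing the whole network until \eqref{local} applies would have probability of order $e^{-CN\log N}$. We avoid the logarithm by silencing only the neurons whose two trials are far apart.

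\vspace{0.2cm}
\noindent\textit{Step 1: One interval.} Fix $\varepsilon\in(0,1)$. For one neuron and a deterministic time $S$, let $\delta:=|\Delta U_S|+\sup_{[S,S+d_0]}|\Delta\phi|$, which is $\F_S$-measurable. Let
\[
\mathcal M_S:=\Big\{\Delta^SM_{S+d_0}=0,\quad\int_S^{S+d_0}|\Delta^SM_t|dt\le\varepsilon\delta\Big\}.
\]
We claim that $\PP(\mathcal M_S^c\,|\,\F_S)\le C_\varepsilon\delta^{1/6}$. We may assume that $\delta$ is positive and small. Put $\ell=\varepsilon\delta$, and apply Lemma \ref{lem:key}(c) with $a=0$, stopping when the integral reaches $\ell$ or at $S+d_0$. The integral reaches $\ell$ with probability at most $C\delta/\sqrt\ell$. If it does not, then $\Delta^SM_{S+d_0}\ne0$ requires a spike during the last $\ell$ units of time. This has probability at most $C\ell^{1/6}$ by Lemma \ref{lem:near}, and the claim follows. Fix $\delta_0>0$ with $C_\varepsilon\delta_0^{1/6}\le p_0/2$.

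\vspace{0.2cm}
\noindent\textit{Step 2: A favorable event.} Fix a deterministic $t_0$ and put $t_n=t_0+nd_0$. For each neuron let
\[
u_n:=|\Delta U_{t_n}|,\qquad H_n:=\sup_{[t_n,t_{n+1}]}|\Delta\phi|,\qquad\delta_n:=u_n+H_n.
\]
Both $\delta_n$ and $H_{n+1}$ are $\F_{t_n}$-measurable. On $\mathcal M_{t_n}$, formula \eqref{Z} gives
\begin{equation}\label{urec}
u_{n+1}\le e^{-d_0}u_n+H_n+\varepsilon\delta_n\le2\delta_n.
\end{equation}
We require $F_{t_0}$ for every neuron. For $n\ge1$ we require
\begin{itemize}
\item $F_{t_n}$, if $\delta_n>\delta_0$;
\item $F_{t_n}\cap\mathcal M_{t_n}$, if $\delta_n\le\delta_0<2\delta_n+H_{n+1}$;
\item $\mathcal M_{t_n}$, if $2\delta_n+H_{n+1}\le\delta_0$.
\end{itemize}
In the third case $\delta_{n+1}\le\delta_0$, by \eqref{urec}. So whenever $\delta_n>\delta_0$, the event $F_{t_{n-1}}$ has been required, and the neuron does not spike in $(t_n,t_{n+1}]$. Thus $\mathcal M_{t_n}$ holds in all three cases. In each case the conditional probability of the requirement is at least $\exp(-C_\varepsilon(\delta_n+H_{n+1})^{1/6})$. Given $\F_{t_n}$, the requirements for different neurons are independent.

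\vspace{0.2cm}
\noindent\textit{Step 3: Its probability.} Regard $u_n,H_n,\delta_n$ as vectors in $\R^N$, and suppose the requirements hold up to time $t_n$. On an interval of length $d_0$ we have $\sup|f|^2\le C\int(f^2+\dot f^2)$. Apply this to $\Delta h^i$, sum over $i$, and use $\|J\|\le\Lambda$ and \eqref{memory} with $S=t_1$. For $1\le l\le n+1$ we get
\[
\|H_l\|\le C\sqrt Ne^{-\gamma d_0l}+C\varepsilon\sum_{1\le k\le l-2}e^{-\gamma d_0(l-k)}\|\delta_k\|.
\]
Fix $q\in(e^{-\gamma d_0},1)$. If $\|\delta_k\|\le A\sqrt Nq^k$ for $k<n$, this bound and \eqref{urec} give
\[
\|\delta_n\|+\|H_{n+1}\|\le C(1+\varepsilon A)\sqrt Nq^n,
\]
with $C$ independent of $\varepsilon$. Choose $\varepsilon=1/(2C)$ and $A=2C$. By induction, $\|\delta_n\|+\|H_{n+1}\|\le A\sqrt Nq^n$ for all $n$.

By H\"older's inequality, the requirements at step $n$ then have conditional probability at least $\exp(-CNq^{n/6})$. So all the requirements hold with probability at least $e^{-CN}$, given $\F_{t_0}$. When they hold up to $t_n$, we have
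\[
p^{t_n}_t=p^{t_1}_t+\int_{t_1}^{t_n}G'(t-u)\Delta^{t_1}M_u\,du,
\]
and therefore $m^0_{t_n}\le CN^{3/2}q^n$. This is at most $N^{-2}$ for some $n=n_N\le C\log N$.

\vspace{0.2cm}
\noindent\textit{Step 4: Conclusion.} Let $S$ be the first multiple of $n_Nd_0$ at which $m^0_S\le N^{-2}$. By Step 3, each attempt succeeds with conditional probability at least $e^{-CN}$. Hence $\PP(S>e^{C'N})\le1/N$ for a larger constant $C'$. By \eqref{local}, $\PP(\T>S)\le CN^{-3/2}$. \qed

\section{Proofs of Theorems \ref{thm:slow}(i) and \ref{thm:tube}: Instability}\label{sec:unstable}

\subsection{Notation}
From now on $t_n:=n(d+3\eta)$ and $\|J\|\le\Lambda$. Neuron $i$ is \emph{regular at step $n$} if, in both trials, its potential at time $t_n$ lies in $[-L,1-1/L]$, and $|h^i|,|\dot h^i|\le L$ on $[t_n,t_n+d]$. This property is $\F_{t_n}$-measurable. Let $\mathcal R_n$ be the event that at least $7N/8$ neurons are regular at step $n$.

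\begin{lem}\label{lem:regular}
There is a constant $L\ge R$ such that $\PP(\mathcal R_n^c)\le Ce^{-cN}$ for every $n$, and all neurons are regular at step $0$.
\end{lem}

We fix this $L$. Until neuron $i$ spikes in one of the trials, $\Delta U^i_{t_n+u}$ is equal to
\[
D^i_n(u):=e^{-u}\Delta U^i_{t_n}+\int_0^ue^{-(u-s)}\Delta\phi^i_{t_n+s}ds,\qquad0\le u\le d.
\]
This function is $\F_{t_n}$-measurable and satisfies $|D^i_n|+|\dot D^i_n|\le C$. We measure the disagreement between the trials by
\[
v^i_n:=\int_\eta^{2\eta}|D^i_n(u)|du,\qquad\pi^i_n(\theta):=\int_\eta^{2\eta}\min\big(1,|D^i_n(u)|/\sqrt\theta\big)du.
\]
For $\theta\in(0,\eta]$,
\begin{equation}\label{pi}
\pi^i_n(\eta)\ge cv^i_n,\qquad\pi^i_n(\theta)\ge c\min\big(v^i_n/\sqrt\theta,\sqrt\theta\big).
\end{equation}
The first bound holds because $D^i_n$ is bounded. For the second, either $|D^i_n|\le\sqrt\theta$ throughout $[\eta,2\eta]$, or $|D^i_n|\ge\sqrt\theta/2$ on a subinterval of length $c\sqrt\theta$.

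Let $E_n(r)$ be the event that at least $N/4$ neurons are regular at step $n$ and have $v^i_n\ge r$. The next two propositions show how disagreement is amplified, at large and at small scales.

\begin{prop}\label{prop:large}
There are constants $c_*\in(0,1]$ and $C_*$ with the following property. Let $J$ be $(g,\Lambda)$-balanced and $C_*g^{-2}\max J_{ij}^2\le r\le1$. On $E_n(r)$, with probability at least $1-Ce^{-cNr}$ given $\F_{t_n}$, the event $E_{n+1}(c_*g\sqrt r)\cup\mathcal R^c_{n+1}$ occurs and $[t_n+\eta,t_n+2\eta]$ contains at least $cNr$ unmatched spikes.
\end{prop}

\begin{prop}\label{prop:small}
Let $J$ be dense, $N\ge4$ and $\theta\in(0,\eta]$. Let $k$ be the sum of $\pi^j_n(\theta)$ over the neurons that are regular at step $n$. Then
\[
\PP\big(E_{n+1}(c\theta/\sqrt N)\cup\mathcal R^c_{n+1}\,\big|\,\F_{t_n}\big)\ge\max\big\{c\min(1,k),\,1-Ck^{-1/2}\big\}.
\]
\end{prop}

We first deduce the theorems from these three statements. In both proofs we count the occurrence of some $\mathcal R_n^c$ as a success, and subtract its probability at the end. Over at most $e^{cN}$ steps, with $c$ small, this probability is at most $Ce^{-cN}$.

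\subsection{Proof of Theorem \ref{thm:slow}(i)}
The inputs vanish on $[0,d]$, so $D^i_0(u)=e^{-u}\Delta U^i_0$. Hence $E_0(r_0)$ holds for a constant $r_0>0$. Put $r:=g^2\min(r_0,c_*^2)$, so that $E_0(r)$ holds and $c_*g\sqrt r\ge r$. If the constant in the hypothesis $\max|J_{ij}|\le cg^2$ is small enough, then $r\ge C_*g^{-2}\max J_{ij}^2$. Proposition \ref{prop:large} then leads from $E_n(r)$ to $E_{n+1}(r)$, with probability of failure at most $Ce^{-cg^2N}$ at each step. Take a union bound over $Ce^{c'g^2N}$ steps, with $c'$ small. Every interval of length $4d$ in $[0,\infty)$ contains one of the intervals $[t_n+\eta,t_n+2\eta]$, and the result follows. \qed

\subsection{Proof of Theorem \ref{thm:tube}}
The bound $\PP(\T>0)\le C\omega$ is trivial if $\omega\ge1$. If $\omega<1$, then $\omega=\sqrt Nm$ and we use Theorem \ref{thm:reliable}(iii). It remains to bound $\PP(\mathcal D)$ from below.

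\vspace{0.2cm}
\noindent\textit{Step 1: The first interval.} Let $1\le A_0\le\sqrt N$ and $\theta=A_0/N$, which is at most $\eta$ for large $N$. At step $0$ we have $k\ge c\omega/\sqrt{A_0}$. By Proposition \ref{prop:small}, we reach $E_1(A_1N^{-3/2})$, where $A_1=cA_0\le A_0$, with probability at least
\begin{equation}\label{first}
\max\big\{c\min(1,\omega A_0^{-1/2}),\ 1-CA_0^{1/4}\omega^{-1/2}\big\}.
\end{equation}

\noindent\textit{Step 2: From $N^{-3/2}$ to $N^{-1/2}$.} Let $1\le A\le\bar A:=(\eta N)^{2/3}$ and $\theta=A^{3/2}/N$. On $E_n(AN^{-3/2})$, the second bound in \eqref{pi} gives $k\ge cA^{1/4}$. So we reach $E_{n+1}(c_1A^{3/2}N^{-3/2})$, for a constant $c_1>0$, with probability of failure at most $CA^{-1/8}$.

Suppose that $A_1$ exceeds a large constant, so that $c_1A^{3/2}\ge A^{5/4}$ for $A\ge A_1$. Iterate with $A_{n+1}=\min(A_n^{5/4},\bar A)$. After $O(\log\log N)$ steps $A_n=\bar A$, and one more step gives the level $c_1\eta/\sqrt N$. The total probability of failure is at most $CA_1^{-1/8}$.

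\vspace{0.2cm}
\noindent\textit{Step 3: From $N^{-1/2}$ to a constant.} For $N\ge8$ a dense matrix is $(1,8\Lambda^2)$-balanced. For large $N$, Proposition \ref{prop:large} therefore applies to all $r\in[c_1\eta/\sqrt N,1]$. The map $r\mapsto c_*\sqrt r$ halves $\log(c_*^2/r)$. So we reach the level $c_*^2/2$ in $O(\log\log N)$ steps, each of which fails with probability at most $Ce^{-c\sqrt N}$. As in the previous proof, this level is then kept for $e^{cN}$ steps, with $cN$ unmatched spikes at each step, except with probability $Ce^{-cN}$.

\vspace{0.2cm}
To conclude, first let $A_0$ be a large constant. Steps 2 and 3 then succeed with conditional probability at least $1/2$, and \eqref{first} gives $\PP(\mathcal D)\ge c\min(1,\omega)-Ce^{-cN}$. Next, if $\omega$ exceeds a large constant, take $A_0=\sqrt\omega$, which is allowed since $\omega\le N$. The total probability of failure is then at most $C\omega^{-1/16}$. \qed

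\subsection{Proof of Lemma \ref{lem:regular}}
The claim about step $0$ is clear. For $t=t_n$, $n\geq 1$, put
\[
\Theta^i_t:=1+\sup_{u\le t}e^{-\gamma(t-u)/2}|X^{0,i}_u|.
\]
These variables are independent over $i$. They are sub-Gaussian uniformly in $t$, as one sees by splitting the supremum into unit intervals. Hence $\sum_i(\Theta^i_t)^2\le CN$ with probability at least $1-e^{-N}$.

Solving \eqref{system} from the last spike before $u$, or from $0$ if there is none, gives $|U^i_u|\le C\Theta^i_u$. Solving it from $0$ gives
\[
\int_{[0,u]}e^{-(u-s)}dM^i_s=e^{-u}U^i_0+\int_0^ue^{-(u-s)}\phi(h^i_s)ds+X^{0,i}_u-U^i_u\le C\Theta^i_u.
\]
Since $\Theta^i_u\le e^{\gamma(t-u)/2}\Theta^i_t$ for $u\le t$, it follows that $\int_{[0,t]}e^{-\gamma(t-s)}dM^i_s\le C\Theta^i_t$. Thus $|\xi^i|+|\dot\xi^i|+|\ddot\xi^i|\le C\Theta^i_t$ on $[t,t+d]$, and
\[
\sum_i\sup_{[t,t+d]}\big(|h^i|^2+|\dot h^i|^2\big)\le C\int_t^{t+d}\big(\|h\|^2+\|\dot h\|^2+\|\ddot h\|^2\big)\le C\sum_j(\Theta^j_t)^2.
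\]
The same bounds hold for the second trial. For large $L$, therefore, at most $N/16$ neurons violate the lower bound on the potentials or the bounds on the inputs, except with probability $e^{-N}$.

Finally, given $\F_{t-1/L}$, the events $\{\max(U^i_t,\tilde U^i_t)>1-1/L\}$ are independent if $1/L\le d$. By Lemma \ref{lem:near} each has probability at most $C/\sqrt L$. For large $L$, Hoeffding's inequality shows that at most $N/16$ of them occur, except with probability $e^{-cN}$. \qed

\subsection{From one step to the next}
Fix a smooth probability density $w$ supported in $(\eta,2\eta)$. Define
\[
Y^i_n:=\int w(s)\Delta h^i_{t_n+s}ds,\qquad\chi(u):=\int w(s)G(d+3\eta+s-u)ds.
\]
By Assumptions \ref{ass}, $\chi$ vanishes on $[5\eta,\infty)$, is nonincreasing on $[0,d]$, and satisfies $-\chi'\ge c$ on $[0,3\eta]$. Since $5\eta\le d$,
\begin{equation}\label{Y}
Y^i_{n+1}=b_i+\sum_jJ_{ij}y^j,\qquad y^j:=\int_0^d(-\chi'(u))\,\Delta^{t_n}M^j_{t_n+u}du,
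\end{equation}
where $b_i$, the contribution of the spikes up to time $t_n$, is $\F_{t_n}$-measurable. Given $\F_{t_n}$ the variables $y^j$ are independent, and $|y^j|\le C$ by Lemma \ref{lem:gap}.

\begin{lem}\label{lem:window}
Suppose that neuron $j$ is regular at step $n$, and let $\theta\in(0,\eta]$. Then $|Y^j_n|\le Cv^j_n$. Moreover, given $\F_{t_n}$,
\begin{itemize}
\item[(a)] $y^j=0$ with probability at least $c$;
\item[(b)] $|y^j|\ge c\theta$ with probability at least $c\pi^j_n(\theta)$;
\item[(c)] neuron $j$ has an unmatched spike in $[t_n+\eta,t_n+2\eta]$ with probability at least $cv^j_n$.
\end{itemize}
\end{lem}

\begin{proof}
Drop the indices and take $t_n$ as the origin of time. We have $\dot D+D=\Delta\phi=\bar\phi\,\Delta h$, where $\bar\phi=\int_0^1\phi'(\tilde h+x\Delta h)dx$. By regularity, $\bar\phi\ge c$ and $|\bar\phi'|\le C$ on $[0,d]$. Hence
\[
|Y|=\Big|\int\frac{w}{\bar\phi}(\dot D+D)\Big|=\Big|\int D\Big(\frac w{\bar\phi}-\Big(\frac w{\bar\phi}\Big)'\Big)\Big|\le Cv.
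\]

By Lemma \ref{lem:survive}, with probability at least $c$ neither trial spikes in $(0,d]$. This gives (a).

Let $\tau$ be the first spike in either trial. By Lemma \ref{lem:density}, its law dominates $c\,du$ on $[\eta,2\eta]$. At time $\tau$ one trial is reset to $0$ and, if $D(\tau)\neq0$, the other one is at $1-|D(\tau)|$.

By Lemma \ref{lem:survive}, the lagging trial does not spike before $\tau+\theta$ with conditional probability at least $c\min(1,|D(\tau)|/\sqrt\theta)$. If it spikes later, the same lemma, applied at that spike, shows that with probability at least $c$ it does not spike again in $(0,d]$. On these events $\Delta^{t_n}M$ does not change sign on $[0,d]$, and it is nonzero on $[\tau,\tau+\theta)\subset[0,3\eta]$. So $|y|\ge c\theta$, and integrating over $\tau$ gives (b).

Finally, by Lemma \ref{lem:survive}, both trials remain silent on $(\tau,d]$ with conditional probability at least $c\min(1,|D(\tau)|)\ge c|D(\tau)|$. Then the spike at $\tau$ is unmatched, because $[\tau-\eta,\tau+\eta]\subset[0,d]$. This gives (c).
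\end{proof}

We use the lemma as follows. Choose $\F_{t_n}$-measurable numbers $0\le q_j\le c\pi^j_n(\theta)$, with $c$ small and with $q_j=0$ for the neurons that are not regular. By (a) and (b), the conditional law of $y^j$ is a mixture of three laws. It gives weight $q_j$ to the point mass at $0$, weight $q_j$ to a law carried by $\{c\theta\le|y|\le C\}$, and weight $1-2q_j$ to a remainder. The choice between the first two can be made by a fair coin. So \eqref{Y} has the same conditional law as
\begin{equation}\label{signs}
Y^i_{n+1}=a_i+\sum_{j\in T}J_{ij}z_j\epsilon_j,\qquad c\theta\le|z_j|\le C.
\end{equation}
Here the random set $T$ contains each $j$ independently with probability $2q_j$. The $\epsilon_j$ are independent uniform signs, independent of $(T,z,a)$.

The first assertion of the lemma gives, for every $\rho>0$,
\begin{equation}\label{next}
\big\{\#\{i:|Y^i_{n+1}|\ge\rho\}\ge3N/8\big\}\subset E_{n+1}(c\rho)\cup\mathcal R^c_{n+1}.
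\end{equation}

\subsection{Proof of Proposition \ref{prop:large}}
All probabilities are conditional on $\F_{t_n}$. Let $\mathcal S$ be the set of regular neurons with $v^j_n\ge r$. The claim about unmatched spikes follows from Lemma \ref{lem:window}(c), independence and the Chernoff bound.

Put $\hat J=J/g$ and $\iota=\max|\hat J_{ij}|$, so that $\|\hat J\|\le\Lambda$ and $r\ge C_*\iota^2$. In particular $\sum_i\hat J_{ij}^2\le\Lambda^2$ for every $j$. By \eqref{pi} we may use \eqref{signs} with $\theta=\eta$ and with $2q_j=p:=cr$ for $j\in\mathcal S$, and $q_j=0$ otherwise.

\vspace{0.2cm}
\noindent\textit{Step 1: Many neurons receive a large variance.} Let $\mathcal I$ be the set of at least $N/2$ indices given by \eqref{expand}. Put $V_i=\sum_{j\in T}\hat J_{ij}^2$ and $\mu=p/\Lambda$. For $i\in\mathcal I$ we have $\E V_i\ge\mu$ and $\mathrm{Var}\,V_i\le\iota^2\E V_i$. So
\[
\PP(V_i<\mu/2)\le4\iota^2/\mu\le0.01
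\]
if $C_*$ is large. Consequently $\Psi:=\sum_{i\in\mathcal I}\min(V_i,\mu/2)$ has mean at least $0.99|\mathcal I|\mu/2$.

Removing one element from $T$ decreases $\Psi$ by at most $\Lambda^2$. By the concavity of $x\mapsto\min(x,\mu/2)$, the sum of these decrements is at most $\Psi$. Inequality (C2) of the Appendix, applied to $\Psi/\Lambda^2$, gives $\Psi\ge0.98|\mathcal I|\mu/2$, except with probability $e^{-cNr}$. In that case at least $0.96|\mathcal I|\ge0.48N$ indices have $V_i\ge\mu/4$. Also $|T|\le2pN$, except with probability $e^{-cNr}$. We now condition on $(T,z,a)$ with these two properties.

\vspace{0.2cm}
\noindent\textit{Step 2: Many of them receive a large perturbation.} Let $\rho=c_2\sqrt r$. If $V_i\ge\mu/4$, the Berry--Esseen theorem gives
\[
\PP\big(|Y^i_{n+1}|\le2g\rho\big)\le C(\rho+\iota)/\sqrt r\le0.01,
\]
provided $c_2$ is small and $C_*$ is large. Take a smooth $\psi:\R\to[0,1]$ that equals $0$ on $[-1,1]$ and $1$ outside $[-2,2]$. Put
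\[
f(\epsilon):=\sum_i\psi\big(Y^i_{n+1}/(g\rho)\big),\qquad\text{so that}\quad\E f\ge0.47N.
\]
Let $\epsilon^{(j)}$ be $\epsilon$ with its $j$th sign reversed, and let $x_i=\psi'(Y^i_{n+1}/(g\rho))$. By Taylor's formula,
\[
|f(\epsilon^{(j)})-f(\epsilon)|\le\frac C\rho\big|(\hat J^{\top}x)_j\big|+\frac C{\rho^2}\sum_i\hat J_{ij}^2.
\]
Since $\|\hat J^\top x\|^2\le CN$, for every $\epsilon$ we have
\[
\sum_{j\in T}|f(\epsilon^{(j)})-f(\epsilon)|^2\le\frac{CN}{\rho^2}+\frac{C|T|}{\rho^4}\le\frac{CN}r.
\]
By (C1), $f\ge3N/8$ except with probability $e^{-cNr}$. Then at least $3N/8$ indices have $|Y^i_{n+1}|\ge g\rho$, and \eqref{next} completes the proof. \qed

\subsection{Proof of Proposition \ref{prop:small}}
Use \eqref{signs} with $q_j=c\pi^j_n(\theta)$ for the regular neurons. Then $\E|T|=2ck$. Hence $T\ne\emptyset$ with probability at least $c\min(1,k)$, and $|T|\ge ck$ with probability at least $1-C/k$. For $j\in T$ and $i\ne j$ we have $|J_{ij}z_j|\ge\rho:=c\theta/\sqrt N$.

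Suppose $T$ contains an element $j$, and condition on everything except $\epsilon_j$. For each $i\ne j$, at least one value of $\epsilon_j$ gives $|Y^i_{n+1}|\ge\rho$. So one of the two values does so for at least $(N-1)/2\ge3N/8$ indices. With \eqref{next}, this proves the first bound.

If $|T|\ge2$, then (C3) gives $\PP(|Y^i_{n+1}|<\rho\,|\,T,z,a)\le(|T|-1)^{-1/2}$ for every $i$. By Markov's inequality, this occurs for more than $5N/8$ indices with probability at most $C|T|^{-1/2}$. This proves the second bound. \qed

\section{Conclusion}\label{sec:concl}

In the networks considered here, the input always determines the spike times in the end, and the linearized dynamics is that of uncoupled neurons. Neither fact says anything about the time needed to forget the initial state. That time is logarithmic in $N$ when the absolute weights have small sums, and exponential in $N$ for balanced weights. In a large dense balanced network, the input therefore fails to determine the spike times on all subexponential time scales, unless the initial state is known with a precision of order $N^{-3/2}$ per neuron. This supports a statistical description of such networks, even though they are linearly stable.

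Several questions remain open. Our proofs use the white noise in an essential way, and do not cover the noiseless networks simulated in \cite{ZLPT,JMT,MW}. They also use the delay and the saturation of the input. The norm bound in Theorem \ref{thm:slow} excludes networks with many synapses in which all the outgoing weights of each neuron have the same sign, where balance has to be produced by the dynamics. For sparse networks we have bounded the radius of the flux tubes only from below. Finally, we locate the transition in $g\sqrt K$ only up to constants, and we do not know whether it occurs at a single critical value.

\section{Appendix}

\subsection{Hitting time bounds}
Let $\beta$ be a standard Brownian motion. For $\delta>0$ and $\mu\in\R$, the first passage of $\beta_s+\mu s$ at $\delta$ has the possibly defective density $\delta(2\pi s^3)^{-1/2}e^{-(\delta-\mu s)^2/2s}$, and it is infinite with probability at most $2|\mu|\delta$ \cite[Section 3.5.C]{KS}. Integrating this density over $[u,2u]$ and over $[u,\infty)$, and using monotonicity in $\delta$, we get
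\begin{equation}\label{BL}
c\min(1,\delta/\sqrt u)\le\PP\Big(\sup_{s\le u}(\beta_s+\mu s)<\delta\Big)\le C\delta/\sqrt u,
\end{equation}
uniformly for $\mu$ and $u>0$ in bounded sets. We also use the representation $X^S_{S+u}=e^{-u}\beta_{\varrho(u)}$, where $\varrho(u)=\sigma^2(e^{2u}-1)/2$.

\begin{lem}\label{lem:survive}
Let $\delta\in(0,1]$ and $u\in(0,d]$. With probability at least $c\min(1,\delta/\sqrt u)$ given $\F_S$, no trial of a given neuron with $U_S\le1-\delta$ spikes in $(S,S+u]$.
\end{lem}

\begin{proof}
By \eqref{dom}, it suffices that $\beta_{\varrho(s)}<\delta-(B-1)(e^s-1)$ for $s\le u$. Since $e^s-1\le C\varrho(s)$, this follows from \eqref{BL}.
\end{proof}

\begin{lem}\label{lem:density}
If a neuron is regular at step $n$, then, given $\F_{t_n}$, the time from $t_n$ to its first spike in either trial has a law that dominates $c\,du$ on $[\eta,2\eta]$.
\end{lem}

\begin{proof}
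We use the classical comparison with a straight boundary. After the time change $\varrho$, we are considering the first passage of $\beta$ through a deterministic boundary $\Gamma$. This boundary has Lipschitz constant $k\le C$ on $[0,\varrho(d)]$, and $1/L\le\Gamma(0)\le L+1$. Let $[s_1,s_2]=\varrho([\eta,2\eta])$. For $s\in[s_1,s_2]$, the line $l_s(x)=\Gamma(s)+k(x-s)$ lies below $\Gamma$ before $s$ and above $\Gamma$ after $s$.

Let $k'\ge k$ be a large constant. With probability at least $c$, the path $\beta$ stays within $1/(2L)$ of $x\mapsto-k'x$ on $[0,s_1/2]$. It has then not met $\Gamma$, and at time $s_1/2$ it lies below $l_s$, at a distance between $1$ and $C$. By the explicit density above, it subsequently meets $l_s$ for the first time during $(s,s+\varepsilon]$ with probability at least $c\varepsilon$, for small $\varepsilon$. In that case its first passage through $\Gamma$ also lies in $(s,s+\varepsilon]$.
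\end{proof}

\begin{lem}\label{lem:near}
For small $\varepsilon$ and $\ell$, and $t\ge\max(\varepsilon,\ell+\ell^{1/3})$,
\[
\PP(U_t>1-\varepsilon\,|\,\F_{t-\varepsilon})\le C\sqrt\varepsilon,\qquad\PP\big(M_t>M_{t-\ell}\,|\,\F_{t-\ell-\ell^{1/3}}\big)\le C\ell^{1/6}.
\]
\end{lem}

\begin{proof}
Let $S=t-\varepsilon$. Except with probability $C\varepsilon$, we have $|X^S|\le1/4$ on $[S,t]$. If $U_S\le0$, then $U_t\le1/2$ by \eqref{dom}. Otherwise $|U|\le C$ on $[S,t]$, and $U_t>1-\varepsilon$ forces $U_S+\sigma(W_t-W_S)$ to be within $C\varepsilon$ of an integer. This has probability at most $C\sqrt\varepsilon$.

For the second bound, $U_{t-\ell}\le1-\ell^{1/3}$ except with probability $C\ell^{1/6}$. By \eqref{dom}, a spike in $(t-\ell,t]$ then requires $X^{t-\ell}$ to reach $\ell^{1/3}/2$. By Doob's inequality this has probability at most $C\ell^{1/3}$.
\end{proof}

\subsection{Concentration and anti-concentration}
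We have used the following results. In (C1) and (C3), $\epsilon$ is a vector of independent uniform signs.
\begin{itemize}
\item[(C1)] \cite[Theorem 5.3]{BLM} If $\sum_j(f(\epsilon)-f(\epsilon^{(j)}))^2\le v$ for every $\epsilon$, then $\PP(f\le\E f-t)\le e^{-t^2/v}$.
\item[(C2)] \cite[Theorem 6.12]{BLM} Let $Z\ge0$ be a function of independent Bernoulli variables, and let $Z_j$ be its value when the $j$th variable is replaced by $0$. If $0\le Z-Z_j\le1$ and $\sum_j(Z-Z_j)\le Z$, then $\PP(Z\le\E Z-t)\le e^{-t^2/(2\E Z)}$ for $0<t\le\E Z$.
\item[(C3)] \cite{Erdos} If $|b_1|,\dots,|b_k|\ge\rho$, then $\PP(|a+\sum_jb_j\epsilon_j|<\rho)\le k^{-1/2}$ for every $a\in\R$.
\end{itemize}

\subsection{Nomenclature}
\begin{center}
\begin{tabular}{|c|c|}
\hline
\textbf{Notation} & \textbf{Defined in}\\ \hline
$U^i,\ M^i,\ \tau^i_k,\ h^i,\ \xi^i$ & \eqref{system}\\
$d,\ \eta,\ \gamma,\ R$ & Assumptions \ref{ass}\\
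$\T,\ \kappa,\ m,\ \omega$ & Section \ref{sec:main}\\
$B,\ d_0,\ X^S,\ F_S,\ \Delta^SM,\ \Delta^SZ,\ p^S,\ \varsigma_k,\ \theta_k$ & Section \ref{sec:one}\\
$\mathcal A^a_S,\ m^a_S$ & Section \ref{sec:stable}\\
$\mathcal R_n,\ D^i_n,\ v^i_n,\ \pi^i_n,\ E_n(r),\ Y^i_n$ & Section \ref{sec:unstable}\\ \hline
\end{tabular}
\end{center}

\end{document}
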